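\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}
\renewcommand\theenumi{\alph{enumi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\qu}{/\kern-.7ex/}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Eul}{Eul}
\DeclareMathOperator{\Pic}{Pic}

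\begin{document}

\title[Quantum cohomology and hidden walls]{Quantum cohomology and hidden walls in the minimal model program}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For toric varieties, the valuations of the eigenvalues of quantum multiplication by the first Chern class are governed by the transition times of the minimal model program. We show that this correspondence fails for smooth projective varieties in every dimension at least four. The failure occurs for open sets of polarizations, both on Fano varieties and on varieties of general type. In dimension at least six, a program consisting of one divisorial contraction is compatible with any finite set of later valuations. For complete intersections in toric varieties we prove a substitute: every valuation is a wall-crossing time of the associated gauged Landau-Ginzburg model.
\end{abstract}

\maketitle
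\tableofcontents

\section{Introduction}

The quantum Kirwan morphism of Woodward \cite{qk} relates the equivariant quantum cohomology of a smooth variety to the quantum cohomology of its git quotient. Moving the polarization in the direction of the canonical class runs a minimal model program on the quotient. Gonz\'alez-Woodward \cite[Theorem 5.5]{gw} combined these two facts for toric orbifolds. They found that the transition times of the program are the valuations of the eigenvalues of quantum multiplication by the first Chern class. Charest-Woodward \cite[Chapter 1]{cw} formulated the expectation that this persists beyond the toric case. It is one expression of the idea, going back to Ruan \cite{ruan}, that quantum cohomology should decompose along the minimal model program. Supporting results include those of Bayer \cite{bayer} and Iritani \cite{iri} for blow-ups and of Gu-Yu-Yu \cite{gyy} for simple variations of quotient. See also Gonz\'alez \cite{gon} for the relation of the quantum Kirwan morphism to shift operators, and He-Sheshmani-Yau \cite{hsy} for quantum periods under threefold flips.

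The decomposition theorems above concern transitions between manifolds or orbifolds, whereas a general program passes through worse singularities. In this paper we show that the expected correspondence is false for general programs, and we identify the source of the extra eigenvalues.

Let $\Lambda$ be the Novikov field of series $\sum c_i q^{e_i}$ with $c_i\in\C$, $e_i\in\R$ and $e_i\to\infty$. It is algebraically closed. Denote by $\val$ its valuation and by $\Lambda_0$ its valuation ring. For a smooth complex projective variety $X$ with ample class $\omega\in N^1(X)_\R$, let
$$QH(X,\omega)=(H^{\rm even}(X,\C)\otimes\Lambda,\star)$$
be the small quantum cohomology, in which a curve class $\beta$ has weight $q^{(\omega,\beta)}$.

\begin{definition}
\begin{enumerate}
\item {\rm (Spectral times)} $\cS(X,\omega)$ is the set of valuations of the non-zero eigenvalues of $c_1(X)\star$.
\item {\rm (Transition times)} Let $t_{\max}\in(0,\infty]$ be the supremum of the $t$ for which $\omega+tK_X$ is big. For $0\le t<t_{\max}$ this class has an ample model $X\dashrightarrow X_t$ by \cite{bchm}. The set $\cT(X,\omega)$ consists of the $t<t_{\max}$ near which the ample model is not constant, together with $t_{\max}$ if it is finite.
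\end{enumerate}
\end{definition}

The transition times are the thresholds of the minimal model program with scaling of $\omega$. They are also the times of the surgeries in the K\"ahler-Ricci flow of Song-Tian \cite{st}.

\begin{theorem}[Hidden walls]\label{main}
Let $k=1$ and $n\ge4$, or let $k\ge2$ and $n\ge6$. There is a smooth projective $n$-fold $X$ of general type such that, for any real numbers $0<t_0<t_1<\dots<t_k$, some ample class $\omega$ has the following properties.
\begin{enumerate}
\item {\rm (One transition)} $\cT(X,\omega)=\{t_0\}$. The transition is a divisorial contraction $X\to Y$ of an extremal ray, where $Y$ is factorial and terminal and $K_Y$ is nef.
\item {\rm (Many spectral times)} $\{t_0,t_1,\dots,t_k\}\subset\cS(X,\omega)$.
\item {\rm (Openness)} Both statements hold, with nearby values of the $t_i$, for all classes in a neighborhood of $\omega$ in $N^1(X)_\R$.
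\end{enumerate}
If $n\ge5$ resp.\ $n\ge7$ then $K_Y$ is ample.
\end{theorem}

\begin{theorem}[Hidden walls on Fano varieties]\label{fano}
For every $n\ge4$ there is a smooth Fano $n$-fold $X$ of Picard number three, and a non-empty open set of ample classes $\omega$, for which some spectral time $t<t_{\max}$ is not a transition time.
\end{theorem}

Theorem \ref{main} limits any extension of quantum cohomology to terminal varieties, a problem raised for threefolds in \cite{ruan}. One would like the quantum cohomology of the minimal model to be the factor that remains after the last transition. Let $QH_{>t}(X,\omega)$ be the sum of the generalized eigenspaces of $c_1(X)\star$ whose eigenvalues have valuation in $(t,\infty]$. On a smooth minimal model the dimension axiom says that quantum multiplication never lowers degree. The classes of positive degree then form a nilpotent ideal, so the quantum cohomology is a local ring.

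\begin{corollary}\label{cor}
For $(X,\omega)$ as constructed in Theorem \ref{main}, the algebra $QH_{>t_0}(X,\omega)$ is a product of at least $k+1$ non-zero factors. In particular it cannot be described by a connected graded state space for $Y$ with a product obeying the dimension axiom.
\end{corollary}

The extra times do come from a variation of quotient. Let $P=V\qu G$ be a smooth projective toric variety in its Cox presentation, with weights $\mu_1,\dots,\mu_N\in N^1(P)$. Let $X\subset P$ be cut out transversally by sections of nef line bundles $L_1,\dots,L_r$. Following Witten \cite{wi}, add to $V$ one coordinate of weight $-L_j$ for each equation, and set
$$\cW=(\mu_1,\dots,\mu_N,-L_1,\dots,-L_r),\qquad c=\sum_{\nu\in\cW}\nu .$$
The class $c$ restricts to $c_1(X)$.

\begin{definition}
\begin{enumerate}
\item {\rm (Landau-Ginzburg walls)} A {\em Landau-Ginzburg wall} is a cone of codimension one in $N^1(P)_\R$ generated by members of $\cW$.
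\item {\rm (Generic polarizations)} An ample class $\omega$ on $P$ is {\em generic} if it lies in no proper subspace spanned by $c$ and members of $\cW$.
\end{enumerate}
\end{definition}

As in \cite{gw}, it is natural to work at the bulk deformation $\kappa$ given by the mirror map, where the Euler vector field takes the place of $c_1(X)$. Both are recalled in Section \ref{lg}.

\begin{theorem}[Spectral times of toric complete intersections]\label{walls}
Let $\omega$ be generic. If quantum multiplication by the Euler vector field of $X$ at $\kappa$ has a non-zero eigenvalue of valuation $t$, then $\omega-tc$ lies on a Landau-Ginzburg wall.
\end{theorem}

\begin{example}{\rm (A pencil of nodal cubic threefolds)}
The fourfold in Theorem \ref{fano} is obtained from a family $Y\to\P^1$ of nodal cubic threefolds by blowing up the curve of nodes. The exceptional divisor is $\P^1\times Q$, with $Q$ a quadric surface, and its normal bundle is $\mO(-1,-1)$. Choose the polarization so that $Q$ collapses first, and let $t_1$ be the area of $\P^1\times\{\rm pt\}$. This curve has anticanonical degree one on $X$. Its image has anticanonical degree zero on $Y$, so it stops shrinking after the contraction. Nevertheless $c_1(X)\star$ has an eigenvalue with leading term $-q^{t_1}$. The corresponding Landau-Ginzburg wall uses the extra coordinate, see Example \ref{explain}.
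\end{example}

We do not prove or disprove the opposite inclusion $\cT\subset\cS$, and we do not settle the birational range in dimension three. Our varieties $Y$ do not have quotient singularities. Thus the conjecture on Fukaya categories in \cite{cw}, which is made for runnings through manifolds and orbifolds, is not contradicted. What fails is the extension of the picture to arbitrary smooth projective varieties.

\section{Quantum cohomology near a fiber}

In this section we show how a smooth fiber of a contraction produces eigenvalues of quantum multiplication. We then compute these eigenvalues when the fiber is the product of a projective space and a quadric.

\subsection{Truncation and restriction}

Let $\phi:X\to\overline X$ be a morphism to a projective variety. Denote by $\star_\phi$ the product obtained by keeping only the classes $\beta$ with $\phi_*\beta=0$. These classes lie in a face of the cone of curves, so $\star_\phi$ is associative. We compare it with $\star$ using the following lemma.

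\begin{lemma}{\rm (Truncation)}\label{trunc}
Let $U,U'$ be $b\times b$ matrices over $\Lambda_0$ that agree modulo $q^R$. For every eigenvalue $u'$ of $U'$ there is an eigenvalue $u$ of $U$ with $\val(u-u')\ge R/b$.
\end{lemma}

\begin{proof}
We have $u'\in\Lambda_0$, so $\det(u'-U)\equiv\det(u'-U')=0$ modulo $q^R$. The left side is the product of the $b$ differences $u'-u$.
\end{proof}

Let $Z$ be a projective homogeneous variety with an ample class $\omega$, and let $N\to Z$ be a sum of line bundles with nef duals. For a genus zero stable map $f:C\to Z$ with markings $z_1,z_2,z_3$ we have
\begin{equation}\label{van}
H^0(C,f^*N(-z_3))=0 .
\end{equation}
Indeed, each summand has non-positive degree on each component, so a section that vanishes at one point vanishes on every component in turn. Hence the spaces $H^1(C,f^*N(-z_3))$ form a vector bundle $\mathcal N_\beta$ on the smooth stack $\Mb_{0,3}(Z,\beta)$. Define
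$$\alpha_1\star_N\alpha_2=\sum_\beta q^{(\omega,\beta)}\ev_{3,*}\big(\ev_1^*\alpha_1\cup\ev_2^*\alpha_2\cup\Eul(\mathcal N_\beta)\big).$$
Let $\C^\times$ scale the fibers of $N$, with equivariant parameter $\lambda$. The same formula with the equivariant Euler class is the quantum product twisted by the inverse Euler class of $N$, in the sense of \cite{cg}. So $\star_N$ is the value of that product at $\lambda=0$, and defines a unital commutative algebra $QH(Z,N)$. The next lemma is a version of the usual reduction to local Gromov-Witten invariants.

\begin{lemma}{\rm (Restriction)}\label{restrict}
Suppose that $\iota:Z\to X$ is an embedding with normal bundle $N$, with $Z$ and $N$ as above, and that its image is set-theoretically a fiber of $\phi$. Then $\iota^*$ is a unital homomorphism from $\star_\phi$ to $\star_N$.
\end{lemma}

\begin{proof}
Fix $\beta$ with $\phi_*\beta=0$ and let $M=\ev_3^{-1}(Z)\subset\Mb_{0,3}(X,\beta)$. A connected curve that is contracted by $\phi$ and meets $Z$ lies in $Z$. The same holds over Artin rings, by induction over small extensions: the failure of a lift to factor through $Z$ is a section of $f^*N$ vanishing at $z_3$, and this is zero by \eqref{van}. So $M$ is the disjoint union of the stacks $\Mb_{0,3}(Z,\beta')$ with $\iota_*\beta'=\beta$.

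Let $K$ be the kernel of $f^*T_X\to f^*N|_{z_3}$. By the functoriality of virtual classes \cite[Section 7]{bf}, the class $\iota^![\Mb_{0,3}(X,\beta)]^{\rm vir}$ is the virtual class of $M$ for the obstruction theory given by $H^\bullet(C,K)$, relative to the stack of prestable curves. There is an exact sequence
$$0\to f^*T_Z\to K\to f^*N(-z_3)\to0 ,$$
and $H^1(C,f^*T_Z)=0$ by homogeneity. Thus $M$ is smooth over the stack of prestable curves with obstruction bundle $\mathcal N_{\beta'}$, and its virtual class is the Euler class of this bundle. The lemma now follows from $\iota^*\ev_{3,*}=\ev_{3,*}\iota^!$.
\end{proof}

\subsection{The local model}

Fix $a\ge1$ and $m\ge2$. Let $Q\subset\P^{m+1}$ be a smooth quadric and put
\begin{equation}\label{model}
Z=\P^a\times Q,\qquad N=\mO(-1,0)^{\oplus(a-1)}\oplus\mO(-1,-1).
\end{equation}
Write $x,h$ for the hyperplane classes of the two factors, so that
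$$c_1(Z)+c_1(N)=x+(m-1)h .$$
Given $0<t_0<t$, polarize $Z$ by $tx+(m-1)t_0h$. Lines in the two factors then have weights $q_1=q^t$ and $q_2=q^{(m-1)t_0}$. Set $s=(-1)^aq_1$.

\begin{proposition}{\rm (Presentation of the local algebra)}\label{pres}
The subalgebra of $QH(Z,N)$ generated by $x$ and $h$ is
$$S=\Lambda[x,h]\big/\big(x^{a+1}-s\,x^{a-1}(x+h),\ \ h^{m+1}+4q_2\,h\,(x+h)\big).$$
\end{proposition}

\begin{proof}
For the moment treat $q_1,q_2$ as independent variables. By Givental \cite{giv}, the small $J$-function of $Z$ is $zq_1^{x/z}q_2^{h/z}\sum_{i,j\ge0}q_1^iq_2^jJ_{i,j}$, where
$$J_{i,j}=\frac{\prod_{l=1}^{2j}(2h+lz)}{\prod_{l=1}^{i}(x+lz)^{a+1}\prod_{l=1}^{j}(h+lz)^{m+2}} .$$
For any sum of line bundles, the hypergeometric modification of the $J$-function lies on the Lagrangian cone of the twisted theory \cite[Section 4]{ccit1}. In our case the modification $I$ has coefficients
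$$I_{i,j}=J_{i,j}\prod_{l=0}^{i-1}(\lambda-x-lz)^{a-1}\prod_{l=0}^{i+j-1}(\lambda-x-h-lz).$$
For $(i,j)\ne(0,0)$ this is homogeneous of degree $-i-(m-1)j\le-1$ in $x,h,\lambda,z$, and it is divisible by $\lambda-x-h$. It is therefore $O(z^{-2})$. Hence there is no mirror map, and $I$ is the twisted small $J$-function.

Put $\hat x=zq_1\partial_{q_1}$ and $\hat h=zq_2\partial_{q_2}$. Comparing consecutive coefficients, and using the classical relations $x^{a+1}=h^{m+1}=0$ for the initial ones, shows that $I$ is annihilated by
$$\hat x^{a+1}-q_1(\lambda-\hat x)^{a-1}(\lambda-\hat x-\hat h),\qquad
\hat h^{m+1}-2q_2(2\hat h+z)(\lambda-\hat x-\hat h).$$
By the quantum differential equation, the symbol at $z=0$ of an operator annihilating the $J$-function is a relation in quantum cohomology. Setting $\lambda=0$ gives a homomorphism $S\to QH(Z,N)$.

The two relations express $x^{a+1}$ and $h^{m+1}$ by monomials of smaller total degree. So $S$ is spanned by the $x^ih^j$ with $i\le a$ and $j\le m$. Modulo positive powers of $q$, their images are the corresponding classical monomials, which are linearly independent. Hence the homomorphism is injective.
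\end{proof}

\begin{proposition}{\rm (Two local eigenvalues)}\label{two}
The element $x+(m-1)h-u$ is a zero divisor in $QH(Z,N)$ for $u=s$, which has valuation $t$, and also for some $u$ of valuation $t_0$.
\end{proposition}

\begin{proof}
Since $S$ is finite dimensional, it suffices to find solutions in $\Lambda^2$ of the two relations at which $x+(m-1)h$ takes these values. The first is
\begin{equation}\label{hidden}
(x,h)=(s,0).
\end{equation}
For the second, choose any root $x$ of
$$x^{m-2}(x-s)^m=-4q_2s^{m-1}$$
and put $h=x(x-s)/s$. Then $x+h=x^2/s$ and $h^m=-4q_2(x+h)$, so both relations hold. The right side of the equation for $x$ has valuation $(m-1)(t_0+t)$, which is less than $(2m-2)t$. This forces $\val x<t$, and then $\val x=(t_0+t)/2$. Hence $\val h=t_0<\val x$.
\end{proof}

\begin{remark}{\rm (The role of the quadric)}
The solution \eqref{hidden} does not involve $q_2$, so it survives however small the quadric is. It exists because of the factor $h$ in the familiar relation $h^{m+1}=4qh$ of $QH(Q)$. The relation for a projective space, which is the fiber of a smooth blow-down, has no such factor.
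\end{remark}

\section{Families of quadric cones}

In this section we embed the local model in projective varieties whose minimal model programs can be written down. We then deduce Theorems \ref{main} and \ref{fano}. Line bundles are written additively and pull-backs are often suppressed.

\subsection{Construction}

The examples depend on a base $B$ with a very ample class $A$, a morphism $\psi$ from $B$ to a projective space, and subvarieties $P_1,\dots,P_k\subset B$. Let $H$ be the pull-back of the hyperplane class under $\psi$. There are two cases.
\begin{enumerate}
\item {\rm (One wall)} For $k=1$ take $B=P_1=\P^1$, $A=\mO(1)$ and $a=1$. Let $\psi$ be constant, so that $H=0$.
\item {\rm (Several walls)} For $k\ge2$ let $\psi:B\to\P^3$ be the blow-up of $k$ distinct points, with exceptional planes $P_i$. Take $a=2$ and $A=jH-\sum P_i$, with $j\ge2$ large enough that $A$ is very ample.
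\end{enumerate}
In both cases $P_i\cong\P^a$ is a fiber of $\psi$ with normal bundle $\mO(-1)^{\oplus(a-1)}$, and $A|_{P_i}=\mO(1)$. Moreover
\begin{equation}\label{KB}
K_B=-2A+\gamma H\quad\text{for some }\gamma\ge0 .
\end{equation}

Fix $m\ge2$. Let $\cP_0$ be the bundle of lines in $\mO_B\oplus\mO_B(-A)^{\oplus(m+2)}$, with hyperplane class $\xi$. It has homogeneous coordinates $w$ of class $\xi$ and $y_0,\dots,y_{m+1}$ of class $\xi-A$. The sections $w$ and $y_i\sigma$, for $\sigma\in H^0(B,A)$, generate $\xi$. The resulting morphism contracts the section $B=\{y=0\}$ to a point, has this section as a fiber, and is injective elsewhere.

Let $\cP\subset\cP_0\times\P^{m+1}$ be the blow-up of this section. Its exceptional divisor is $\cE=B\times\P^{m+1}$, and the hyperplane class of $\P^{m+1}$ is
$$h=\xi-A-\cE .$$
If $\eta$ is ample on $B$ and $r_1,r_2>0$, then $\eta+r_1\xi$ is ample on $\cP_0$ and $\eta+r_1\xi+r_2h$ is ample on $\cP$.

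For $d\ge3$ the class
$$L=2h+(d-2)\xi$$
is big and base point free. Let $X\in|L|$ be general, and let $\pi:X\to Y\subset\cP_0$ be the projection to its image. Then $X$ is smooth and connected of dimension $n=\dim B+m+1$. As $m$ varies we obtain every $n\ge4$ in the first case and every $n\ge6$ in the second.

\begin{proposition}{\rm (Geometry of the contraction)}\label{geom}
\begin{enumerate}
\item {\rm (Exceptional divisor)} The exceptional locus of $\pi$ is $E=B\times Q$, where $Q$ is a smooth $m$-dimensional quadric. Its normal bundle is $-A-h$.
\item {\rm (Canonical classes)} $Y$ is normal, Gorenstein and terminal, and
\begin{align*}
K_X&=-A+\gamma H-(m-1)h+(d-4)\xi=\pi^*K_Y+(m-1)E,\\
K_Y&=(m-2)A+\gamma H+(d-m-3)\xi .
\end{align*}
\item {\rm (Divisors)} The map $\Pic\cP\to\Pic X$ is surjective. The variety $Y$ is factorial, and $\pi$ contracts an extremal ray.
\end{enumerate}
\end{proposition}

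\begin{proof}
(a) The class $\xi$ is trivial on $\cE$, so the sections of $L|_\cE$ are the quadratic forms on $\P^{m+1}$. Each of them extends to $\cP$ after multiplication by $w^{d-2}$. Hence $X\cap\cE=B\times Q$ with $Q$ smooth. Its normal bundle is the restriction of $\cE=\xi-A-h$.

(b) The hypersurface $Y$ has class $d\xi-2A$ and is smooth outside $B$, which has codimension $m+1\ge3$ in $Y$. So $Y$ is normal and Gorenstein. We have
$$K_{\cP_0}=K_B+(m+2)A-(m+3)\xi,\qquad K_\cP=K_{\cP_0}+(m+1)\cE .$$
Adjunction and \eqref{KB} give the formulas. The only exceptional divisor of the resolution $\pi$ has discrepancy $m-1>0$, so $Y$ is terminal.

(c) We use the theorem of Ravindra-Srinivas \cite[Theorem 1]{rs}: on a normal complex projective variety of dimension at least four, restriction to a general member of an ample base point free linear system is an isomorphism of class groups. Apply it to the Stein factorization $\cP\to\overline\cP$ of the map given by $|L|$. This morphism is an isomorphism outside $\cE$, and it maps $\cE$ onto $\P^{m+1}$ and $E$ onto $Q$. These images have codimension at least two in $\overline\cP$ and in the image of $X$ respectively. Therefore $\Pic(\cP-\cE)\to\Pic(X-E)$ is an isomorphism. Since $E$ is irreducible and equals $\cE|_X$, surjectivity follows.

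Consequently $\Pic X$ is generated by $E$ and by classes from $\cP_0$. So every Weil divisor on $Y$ is Cartier, and all curves contracted by $\pi$ are numerically proportional.
\end{proof}

\subsection{Transition times}

Given $0<t_0<t_1<\dots<t_k$, choose an ample class $\eta$ on $B$ of degree $t_i$ on the lines of $P_i$. For large $R$ we consider the ample class
\begin{equation}\label{omega}
\omega=\eta+(m-1)t_0h+R(\xi+H).
\end{equation}

\begin{proposition}{\rm (The running)}\label{run}
For $R$ sufficiently large the following hold.
\begin{enumerate}
\item If $d\ge m+3$, then $\cT(X,\omega)=\{t_0\}$ and the transition is $\pi$.
\item If $d=3$ and $k=1$, then $t_{\max}>R/m$ and $t_0$ is the only transition time in $[0,R/m]$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\eta_t=\eta-tA+(R+\gamma t)H$. Then
$$\omega+tK_X=\eta_t+(m-1)(t_0-t)h+(R+(d-4)t)\xi .$$
The class $\eta-t_0A$ has degree $t_i-t_0>0$ on the lines of $P_i$, so it is $\psi$-ample. For large $R$ it follows that $\eta_t$ is ample for all $t\in[0,t_0]$. Thus $\omega+tK_X$ is ample for $t<t_0$. At $t=t_0$ it is the pull-back of the ample class $D=\eta_{t_0}+(R+(d-4)t_0)\xi$ on $Y$.

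For $t\ge t_0$, Proposition \ref{geom} gives
$$\omega+tK_X=\pi^*\big(D+(t-t_0)K_Y\big)+(m-1)(t-t_0)E .$$
The last term is effective and $\pi$-exceptional. So the ample model is $Y$ as long as $D+(t-t_0)K_Y$ is ample. In case (a) the class $K_Y$ is nef, and this holds for all $t\ge t_0$. In case (b),
$$D+(t-t_0)K_Y=\big(t_1-t_0+(m-2)(t-t_0)\big)A+\big(R-mt+(m-1)t_0\big)\xi ,$$
and both coefficients are positive for $t_0\le t\le R/m$.
\end{proof}

\subsection{Spectral times}

Let $b=\dim H^{\rm even}(X,\C)$.

\begin{proposition}{\rm (The eigenvalues)}\label{spec}
Let $d\ge3$ and $R>bt_k$. Then $c_1(X)\star$ has
\begin{enumerate}
\item an eigenvalue of valuation $t_0$;
\item an eigenvalue with leading term $(-1)^aq^{t_i}$, for each $i=1,\dots,k$; and
\item an eigenvalue, possibly zero, of valuation greater than $t_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\phi$ be the product of the morphisms on $X$ given by $|\xi|$ and by $\psi$. A curve that is not contracted by $\phi$ has degree at least one against $\xi+H$. Since $\eta$ and $h$ are nef, its area is at least $R$. Hence the matrices of $c_1(X)\star$ and $c_1(X)\star_\phi$, in a basis of $H^{\rm even}(X,\C)$, agree modulo $q^R$. By Lemma \ref{trunc} it suffices to find the stated eigenvalues for $\star_\phi$.

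The subvariety $Z_i=P_i\times Q\subset E$ is a fiber of $\phi$. By Proposition \ref{geom}, its normal bundle is an extension of $\mO(-1,-1)$ by $\mO(-1,0)^{\oplus(a-1)}$. The extension splits because $H^1(Z_i,\mO(0,1))=0$. So $Z_i$ with its normal bundle is the model \eqref{model}, and
$$\omega|_{Z_i}=t_ix+(m-1)t_0h,\qquad c_1(X)|_{Z_i}=x+(m-1)h .$$
Let $u$ be either of the values in Proposition \ref{two}, with $t=t_i$. The homomorphism of Lemma \ref{restrict} sends $c_1(X)-u$ to a zero divisor. So $c_1(X)-u$ is not invertible for $\star_\phi$, which means that $u$ is an eigenvalue. This gives (a) and (b).

Every curve contracted by $\phi$ lies in $E$, and so misses a general point of $X$. Therefore $c_1(X)\star_\phi[{\rm pt}]=0$, which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $d=m+4$. Then $K_Y=(m-2)A+\gamma H+\xi$ is nef and big, and it is ample if $m\ge3$. Since $Y$ is terminal, $X$ is of general type. Parts (a) and (b) follow from Propositions \ref{geom}, \ref{run} and \ref{spec}.

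The conditions imposed on $(\eta,t_0,R)$ are open, and these parameters are linear coordinates on $N^1(\cP)_\R$. The restriction map to $N^1(X)_\R$ is surjective, hence open. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fano}]
Take $k=1$ and $d=3$. Then $-K_X=A+(m-1)h+\xi$ is ample. The classes $A,h,\xi$ generate $\Pic X$. They are independent, as one sees by pairing them with lines in the two factors of $E$ and with a curve not contained in $E$. For large $R$, the time $t_1$ lies in $(t_0,R/m)$. It is a spectral time by Proposition \ref{spec}, and it is not a transition time by Proposition \ref{run}. Openness follows as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Proposition \ref{spec} provides $k+1$ distinct eigenvalues of valuation greater than $t_0$. Their generalized eigenspaces are direct factors of $QH_{>t_0}(X,\omega)$, so this algebra is not local. A connected graded state space with a product obeying the dimension axiom for the nef class $K_Y$ would give a local algebra.
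\end{proof}

\begin{remark}{\rm (Derived categories)}
The example is suggested by Kuznetsov's categorical resolutions \cite{kuz}, which for a quadric cone retain a spinor bundle $\Sigma$ on $Q$. For $k=1$, the sheaf $\mO_{\P^1}\boxtimes\Sigma$ on $E$ pushes forward to an exceptional object on $X$, because $\Sigma$ is exceptional and $\mO_{\P^1}(-1)$ has no cohomology. We regard this object as the counterpart of the eigenvalue of valuation $t_1$, in the spirit of Halpern-Leistner \cite{hl}. No such comparison is used in the proofs.
\end{remark}

\section{Walls of the gauged Landau-Ginzburg model}\label{lg}

In this section we prove Theorem \ref{walls} and use it to locate the hidden wall. The argument adapts the valuation analysis of the Batyrev relations in the toric case \cite{gw} to the enlarged list of weights $\cW$. We return to the notation $X\subset P=V\qu G$ of the introduction.

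\subsection{Relations at the mirror point}

Choose an integral basis $p_1,\dots,p_\rho$ of $N^1(P)$, with corresponding variables $\mathbf q=(\mathbf q_1,\dots,\mathbf q_\rho)$. For $\nu\in N^1(P)_\R$ let $\partial_\nu$ be the derivation with $\partial_\nu\mathbf q^\beta=(\nu,\beta)\mathbf q^\beta$. For $\beta\in H_2(P,\Z)$ put
$$T_\beta=\prod_{i=1}^N\frac{\prod_{l\le0}(\mu_i+lz)}{\prod_{l\le(\mu_i,\beta)}(\mu_i+lz)} .$$
This class vanishes unless $\beta$ is effective. Define
$$I=z\,\mathbf q^{p/z}\sum_{\beta\text{ effective}}\mathbf q^\beta\,T_\beta\prod_{j=1}^r\prod_{l=1}^{(L_j,\beta)}(L_j+lz)\Big|_X .$$
By the mirror theorem for toric complete intersections \cite{giv,cg,ccit2}, which needs no positivity of $c$, this series lies on the Lagrangian cone of $X$. Explicitly, let $J$ be the big $J$-function of $X$, and let $\tau^\alpha$ be coordinates dual to a homogeneous basis $\phi_\alpha$ of $H^{\rm even}(X,\C)$. There are unique series
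$$\tau=p\log\mathbf q+\kappa(\mathbf q),\quad\kappa(0)=0,\qquad v=\sum_\alpha v^\alpha(\mathbf q,z)\phi_\alpha=1+O(\mathbf q),$$
with the coefficients of $v$ polynomial in $z$, such that
\begin{equation}\label{cone}
I=\sum_\alpha v^\alpha(\mathbf q,z)\,z\frac{\partial J}{\partial\tau^\alpha}(\tau,z).
\end{equation}
Specializing $\mathbf q^\beta$ to $q^{(\omega,\beta)}$ gives the bulk deformation $\kappa$ of Theorem \ref{walls}. Write $\tilde\nu=\partial_\nu\tau$, regarded as an element of the quantum cohomology at $\kappa$.

The series $I$ is homogeneous when $\deg\mathbf q^\beta=(c,\beta)$, and so is $\kappa$ by uniqueness. Hence
$$\tilde c=c_1(X)+\sum_\alpha\big(1-\tfrac12\deg\phi_\alpha\big)\kappa^\alpha\phi_\alpha ,$$
which is the Euler vector field at $\kappa$. For a real number $e$ write $e_\pm=\max(\pm e,0)$.

\begin{lemma}{\rm (Batyrev relations)}\label{bat}
For every $\beta\in H_2(P,\Z)$, the quantum product at $\kappa$ satisfies
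$$\prod_{\nu\in\cW}\tilde\nu^{(\nu,\beta)_+}=\pm\,q^{(\omega,\beta)}\prod_{\nu\in\cW}\tilde\nu^{(\nu,\beta)_-}.$$
\end{lemma}

\begin{proof}
Consider the operators
$$\mathcal D_\pm=\prod_i\prod_{l=0}^{(\mu_i,\beta)_\pm-1}(z\partial_{\mu_i}-lz)\cdot\prod_j\prod_{l=1}^{(L_j,\beta)_\mp}(z\partial_{L_j}+lz).$$
We claim that $\mathcal D_+I=\mathbf q^\beta\mathcal D_-I$. Compare the terms arising from the classes $\delta+\beta$ on the left and $\delta$ on the right. The factors involving the $\mu_i$ agree by the definition of $T_\delta$. If either class is not effective, this common factor is zero. Otherwise the factors involving $L_j$ also agree, since both equal the product of $L_j+lz$ over $1\le l\le\max((L_j,\delta),(L_j,\delta+\beta))$. This proves the claim.

By the quantum differential equation, $z\partial_\nu$ acts on the vector $v$ in \eqref{cone} as $z\partial_\nu+\tilde\nu\star$. Setting $z=0$ shows that the difference of the two sides of the stated relation annihilates $v|_{z=0}$. This element is invertible, because it is congruent to $1$ modulo positive powers of $q$.
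\end{proof}

\subsection{Location of the walls}

\begin{proof}[Proof of Theorem \ref{walls}]
Let $u\ne0$ be an eigenvalue of $\tilde c\,\star$. Choose an algebra homomorphism $\chi$ to $\Lambda$ with $\chi(\tilde c)=u$. Define a linear map $\sigma:N^1(P)_\R\to\Lambda$ by $\sigma(\nu)=\chi(\tilde\nu)$, and put
$$t'=\min_{\nu\in\cW}\val\sigma(\nu),\qquad\cW'=\{\nu\in\cW\mid\val\sigma(\nu)>t'\}.$$
The number $t'$ is finite, since $\sigma(c)\neq0$.

We claim that $\omega-t'c$ lies in the cone generated by $\cW'$. If not, then since this cone is rational polyhedral, there is an integral class $\beta$ with
$$(\omega-t'c,\beta)>0,\qquad(\nu,\beta)\le0\ \text{ for all }\nu\in\cW' .$$
Apply $\chi$ to the relation of Lemma \ref{bat}. No member of $\cW'$ occurs on the left, so the left side has valuation exactly $t'\sum(\nu,\beta)_+$. The right side has valuation at least $(\omega,\beta)+t'\sum(\nu,\beta)_-$. Hence $t'(c,\beta)\ge(\omega,\beta)$, a contradiction.

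It follows that $\omega$ lies in the span of $\cW'$ and $c$. By genericity this span is all of $N^1(P)_\R$. On the other hand, $\cW'$ lies in the proper linear subspace $\{\val\sigma>t'\}$. Therefore $\cW'$ spans a hyperplane and $c$ lies outside that subspace. Since $c$ is the sum of the members of $\cW$, we get $\val u=t'$. The cone generated by $\cW'$ is the required wall.
\end{proof}

\begin{example}{\rm (The hidden wall)}\label{explain}
For $k=1$ the ambient variety $\cP$ is toric. Its weights are $A$ with multiplicity two, $h$ with multiplicity $m+2$, $\cE=\xi-A-h$, and $\xi$.

A non-zero effective class $\beta$ with $(\xi,\beta)=0$ has $(c,\beta)\ge1$ and $(\cE,\beta)<0$. As in Proposition \ref{pres}, its term in $I/z$ is $O(z^{-2})$. Thus $\kappa\equiv0$ modulo $q^R$. By Lemma \ref{trunc}, Proposition \ref{spec} also holds for the Euler vector field at $\kappa$. So the bulk deformation does not remove the hidden time.

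At that time,
$$\omega-t_1c=-(m-1)(t_1-t_0)\,h+(R+(d-4)t_1)\,\xi .$$
This class lies in the plane spanned by $h$ and $\xi$, but outside the cone that they generate. It does lie in the cone generated by $\xi$ and $-L=-2h-(d-2)\xi$.

To interpret this wall, let $F$ be the equation of $X$ on $V$ and let $\mathsf p$ be the extra coordinate of weight $-L$. The wall belongs to the points at which only $w$ and $\mathsf p$ are non-zero. These are critical points of the potential $\mathsf pF$, because the affine hypersurface $F=0$ is singular along the $w$-axis. The hidden wall is therefore invisible in the variation of quotient of this hypersurface, and it sits over its singular locus, where the smoothness hypothesis of \cite{qk} fails.
\end{example}

\begin{thebibliography}{99}

\bibitem{bayer} A.~Bayer, \emph{Semisimple quantum cohomology and blowups}, Int. Math. Res. Not. 2004, 2069--2083.

\bibitem{bf} K.~Behrend and B.~Fantechi, \emph{The intrinsic normal cone}, Invent. Math. 128 (1997), 45--88.

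\bibitem{bchm} C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010), 405--468.

\bibitem{cw} F.~Charest and C.~Woodward, \emph{Floer cohomology and flips}, Mem. Amer. Math. Soc. 279 (2022), arXiv:1508.01573.

\bibitem{ccit1} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{Computing genus-zero twisted Gromov-Witten invariants}, Duke Math. J. 147 (2009), 377--438.

\bibitem{ccit2} T.~Coates, A.~Corti, H.~Iritani and H.-H.~Tseng, \emph{Some applications of the mirror theorem for toric stacks}, Adv. Theor. Math. Phys. 23 (2019), 767--802.

\bibitem{cg} T.~Coates and A.~Givental, \emph{Quantum Riemann-Roch, Lefschetz and Serre}, Ann. of Math. 165 (2007), 15--53.

\bibitem{giv} A.~Givental, \emph{A mirror theorem for toric complete intersections}, Progr. Math. 160, Birkh\"auser, 1998, 141--175.

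\bibitem{gon} E.~Gonz\'alez, \emph{Quantum Kirwan and shift operators}, arXiv:2612.20245.

\bibitem{gw} E.~Gonz\'alez and C.~Woodward, \emph{Quantum cohomology and toric minimal model programs}, Adv. Math. 353 (2019), 591--646.

\bibitem{gyy} Z.~Gu, S.~Yu and T.~Y.~Yu, \emph{Quantum cohomology of variations of GIT wall crossings}, preprint, 2025.

\bibitem{hl} D.~Halpern-Leistner, \emph{The noncommutative minimal model program}, arXiv:2301.13168.

\bibitem{hsy} Y.~He, A.~Sheshmani and S.-T.~Yau, \emph{Quantum periods and threefold flips}, arXiv:2611.19506.

\bibitem{iri} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{kuz} A.~Kuznetsov, \emph{Lefschetz decompositions and categorical resolutions of singularities}, Selecta Math. 13 (2008), 661--696.

\bibitem{rs} G.~V.~Ravindra and V.~Srinivas, \emph{The Grothendieck-Lefschetz theorem for normal projective varieties}, J. Algebraic Geom. 15 (2006), 563--590.

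\bibitem{ruan} Y.~Ruan, \emph{Surgery, quantum cohomology and birational geometry}, arXiv:math/9810039.

\bibitem{st} J.~Song and G.~Tian, \emph{The K\"ahler-Ricci flow through singularities}, Invent. Math. 207 (2017), 519--595.

\bibitem{wi} E.~Witten, \emph{Phases of $N=2$ theories in two dimensions}, Nuclear Phys. B 403 (1993), 159--222.

\bibitem{qk} C.~Woodward, \emph{Quantum Kirwan morphism and Gromov-Witten invariants of quotients I, II, III}, Transform. Groups 20 (2015).

\end{thebibliography}

\end{document}
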